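\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\htop}{h_{\mathrm{top}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Polynomial spectral gaps for Anosov actions]{Leading resonances, polynomial spectral gaps and periodic tori of Anosov actions}
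\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the leading Ruelle--Taylor resonances on $d_s$-forms for an arbitrary Anosov $\R^\kappa$-action, and prove that periodic tori with periods in a window of bounded size equidistribute. No minimality, transitivity or orientability is assumed. For cone transitive actions, we show that a polynomial resonance-free region exists if and only if the closed invariant $1$-forms satisfy a Diophantine condition. This condition holds for every accessible action and is also equivalent to a superpolynomial error term in the equidistribution. These results strengthen the first-resonance theorem and the Bowen formula of Humbert, and replace his logarithmic count of periodic tori by an asymptotic formula.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setting}
Let $\tau$ be a smooth locally free action of $\fa=\R^\kappa$ on a closed connected manifold $M$, with generators $X_a$. We assume it is \emph{Anosov}: there is an invariant splitting $TM=E_0\oplus E_s\oplus E_u$, with $E_0$ tangent to the orbits and $E_s,E_u\ne0$, such that some $\tau_A$ exponentially contracts $E_s$ and expands $E_u$. These $A$ form an open convex cone $\cW$. A \emph{proper cone} is a closed convex cone $\cC\subset\cW\cup\{0\}$ with nonempty interior.

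If $\tau_Ax=x$ for some $A\in\cW$, the orbit of $x$ is a \emph{periodic torus} $T\cong\fa/L(T)$ \cite[Lemma 4.1]{GGW}. Let $\lambda_T$ be the measure on $T$ induced by Lebesgue measure. The closure $\Omega$ of the union of the periodic tori splits into finitely many \emph{basic sets} (Lemma \ref{basic}). We call $\tau$
\begin{itemize}
\item \emph{cone transitive} if $\Omega=M$, in which case $M$ is the only basic set;
\item \emph{minimal} if all strong stable and unstable leaves are dense, which implies cone transitivity;
\item \emph{accessible} if any two points are joined by an \emph{$su$-path}, that is, a finite concatenation of arcs in strong stable and unstable leaves.
\end{itemize}

Let $d_s=\dim E_s$. Let $\mathbf E$ be the bundle of $d_s$-forms annihilated by all $\iota_{X_a}$, twisted by the orientation bundle of $E_s$. (The twist is trivial if $E_s$ is orientable.) Let $\mathbf X_a$ be the Lie derivative on $\mathbf E$. An element $\zeta\in\fa^*_{\mathbb C}$ is a \emph{resonance} if $-\mathbf X_au=\zeta(a)u$ for all $a$, for some distributional section $u\neq0$ with wavefront set in $E_u^*=(E_0\oplus E_u)^\perp$. Its \emph{multiplicity} is the dimension of the joint generalized eigenspace among such sections. Resonances are discrete and have finite multiplicity \cite{GGHW}.

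\subsection{Previous results}
To my knowledge, the best results for general actions are those of Humbert \cite{H}. They build on Carrasco--Rodriguez-Hertz \cite{CRH} and on the SRB theory of Guedes Bonthonneau, Guillarmou, Hilgert and Weich \cite{GGHW,GGW}. For minimal actions with $E_s$ and $E_u$ orientable, Humbert proves the following.
\begin{enumerate}
\item The entropy $h(A)=\htop(\tau_A)$ is linear on $\cW$, and there is a common measure of maximal entropy $m$.
\item All resonances satisfy $\Re\zeta\le h$ on $\cW$. The only one with $\Re\zeta=h$ is $h$. It is simple, and its states are given by the leaf measures of $m$.
\item Periodic tori equidistribute to $m$ when the periods are averaged over conical regions whose diameter tends to infinity. This gives the exponential growth rate of their volume-weighted number.
\end{enumerate}
No resonance-free region or error term is given. Both \cite{GGW} and \cite{H} raise the question of which assumptions give a spectral gap.

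More is known in special cases. For $\kappa=1$, sharp counting is due to Margulis \cite{M}, and rapid mixing and polynomial error terms to Dolgopyat \cite{D1} and Pollicott--Sharp \cite{PS}. For compact group extensions of hyperbolic maps and flows see \cite{D2,PZ,Z,CL}. For Weyl chamber flows, Deitmar \cite{De} proved sharp asymptotics, and Dang--Li \cite{DL} obtained exponential error terms for irreducible cocompact lattices.

\subsection{New results}
For a function $\phi$ on $\fa$ write $\phi_B=\phi(\cdot-B)$. For a basic set $\Lambda$, let $H\subset\fa$ be the closed subgroup generated by the lattices $L(T)$, $T\subset\Lambda$. The group
\[
\Gamma=\{\xi\in\fa^*:\xi(H)\subset2\pi\Z\}
\]
is discrete. Normalize the Haar measure $\lambda_H$ of $H$ by the Poisson formula $\lambda_H(\phi)=\sum_{\xi\in\Gamma}\int_\fa\phi e^{i\xi}$. If $H=\fa$, it is Lebesgue measure.

\begin{thm}\label{A}
Let $\Lambda$ be a basic set of any Anosov action. There are $h\in\fa^*$ and a $\tau$-invariant probability measure $m$ with support $\Lambda$ such that $h_m(\tau_A)=\htop(\tau_A|_\Lambda)=h(A)$ for $A\in\cW$, and the following holds. For $F\in C(\Lambda)$ set
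\[
\nu_F=\sum_{T\subset\Lambda}\ \sum_{A\in L(T)\cap\cW}e^{-h(A)}\Big(\int_TF\,d\lambda_T\Big)\delta_A .
\]
Then, for every $\phi\in C_c(\fa)$, as $B\to\infty$ in any proper cone,
\[
\nu_F(\phi_B)=m(F)\,\lambda_H(\phi_B)+o(1).
\]
\end{thm}

Averaging over $B$ gives the Bowen formula of \cite{H}.

\begin{thm}\label{B}
Let $\tau$ be any Anosov action, with basic sets $\Lambda_j$ and associated $h_j,\Gamma_j$.
\begin{enumerate}
\item Every resonance satisfies $\Re\zeta(A)\le\htop(\tau_A)=\max_jh_j(A)$ for $A\in\cW$.
\item Suppose $h\in\fa^*$ agrees with $\max_jh_j$ on a nonempty open subset of $\cW$. For $\xi\in\fa^*$, the multiplicity of $h+i\xi$ is $\#\{j:h_j=h,\ \xi\in\Gamma_j\}$.
\item If $\tau$ is cone transitive, the resonances with real part $h$ are the points of $h+i\Gamma$. They are simple, with the explicit resonant states given in \S\ref{proofB}. Moreover, $\Gamma=0$ if and only if $\tau$ is minimal.
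\end{enumerate}
\end{thm}

Let $V$ be the space of smooth closed $\tau$-invariant real $1$-forms. Such a form $\omega$ vanishes on $E_s\oplus E_u$, and $\omega(X_a)$ is a constant $\xi(a)$ by Cartan's formula. We therefore regard $V$ as a subspace of $\fa^*$ and write $\omega=\omega_\xi$. The map $\xi\mapsto[\omega_\xi]\in H^1(M;\R)$ is injective, since a bounded function cannot grow linearly along orbits. Put
\[
\delta(\xi)=\operatorname{dist}\big([\omega_\xi],\,2\pi H^1(M;\Z)\big),\qquad\xi\in V.
\]
Our main result is the following.

\begin{thm}\label{C}
For a cone transitive Anosov action the following are equivalent.
\begin{enumerate}
\item[(a)] There are $c,N>0$ such that $\delta(\xi)\ge c|\xi|^{-N}$ for all $\xi\in V$ with $|\xi|\ge1$.
\item[(b)] There are $c,N>0$ such that every resonance $\zeta\ne h$ satisfies
\[|\Re\zeta-h|\ge c(1+|\Im\zeta|)^{-N}.\]
\item[(c)] For every proper cone $\cC$ and every $q>0$ there are $n,C$ such that
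\[
\Big|\nu_F(\phi_B)-m(F)\int\phi\Big|\le C\|F\|_{C^1}\|\phi\|_{C^n}|B|^{-q}
\]
for all $F\in C^1(M)$, all smooth $\phi$ supported in the unit ball, and all $B\in\cC$ with $|B|\ge C$.
\item[(d)] The estimate in (c) holds for $F=1$, one proper cone and one $q>0$.
\end{enumerate}
They imply that $m$ mixes faster than any power of $|B|$ (Proposition \ref{rapid}). They hold if $\tau$ is accessible, which is equivalent to $V=0$. Conversely, a uniform gap $\inf_{\zeta\ne h}|\Re\zeta-h|>0$ forces accessibility.
\end{thm}

\begin{cor}\label{D}
Let $\tau$ be minimal, let $\cC$ be a proper cone, and let $v=\operatorname{vol}(\cC\cap\{h\le1\})$. For $F\in C^1(M)$,
\[
\sum_T\ \sum_{\substack{A\in L(T)\cap\cC\\0<h(A)\le R}}\int_TF\,d\lambda_T=\big(m(F)+o(1)\big)\,\kappa v\,R^{\kappa-1}e^R\qquad(R\to\infty).
\]
If (a) holds, then $o(1)$ can be replaced by $O(R^{-c})$ for some $c>0$.
\end{cor}

Condition (a) is automatic if $b_1(M)=0$. In \S\ref{examples} we check it for the non-algebraic examples in \cite[Appendix A]{H}. We also give actions satisfying all the hypotheses of \cite{H} for which it fails. Theorem \ref{C} thus answers the question on spectral gaps at the polynomial scale. We do not prove that accessibility gives a uniform gap, and for the homogeneous actions of \cite{DL} the error terms there are better than ours.

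We use no Markov partitions. The main step, Proposition \ref{contraction}, turns a Poincar\'e inequality into quantitative mixing by inserting a self-adjoint average along unstable leaves between successive steps of the action. As in Dolgopyat's work, the aim is to gain a negative power of the frequency in logarithmic time. A smooth version of Margulis's box argument passes from mixing to periodic tori, and the trace formula of \cite{GGW} passes from periodic tori to resonances.

\section{Geometry}

Constants $C,c>0$ may depend on the action and on a fixed proper cone $\cC$, and may change from line to line. We enlarge $\cC$ slightly when needed. For $A\in\cC$, the norms of $d\tau_A|_{E_s}$ and $d\tau_{-A}|_{E_u}$ are at most $Ce^{-c|A|}$. Write $W^s,W^u$ for the strong foliations, $d^s,d^u$ for their leaf distances, $W^\bullet_\rho(x)$ for leaf balls, and $W^{cs},W^{cu}$ for the weak foliations. Fix $f=\tau_{A_0}$, $A_0\in\cW$, such that $f$ contracts $d^s$ and $f^{-1}$ contracts $d^u$ by a factor at least $2$.

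We use the standard local product structure and H\"older continuity of the foliations \cite{HPS,PSW} in the following form. There are $r_0,\alpha>0$ and, for each $p\in M$, a chart $\Phi_p$ defined on $W^u_{r_0}(p)\times W^s_{r_0}(p)\times\{|t|<r_0\}$ and an $\fa$-valued function $\Delta_p$, with
\[
\{\Phi_p(u,s,t)\}=W^s_\loc(\tau_tu)\cap W^u_\loc(\tau_{t+\Delta_p(u,s)}s).
\]
In this chart $\tau$ translates $t$. Stable plaques are the level sets of $(u,t)$, and unstable plaques are those of $(s,t+\Delta_p)$. The maps $\Phi_p,\Phi_p^{-1},\Delta_p$ are uniformly $\alpha$-H\"older, and $\Delta_p(u,p)=\Delta_p(p,s)=0$. By transversality,
\[
d(p,\Phi_p(u,s,t))\asymp d(p,u)+d(p,s)+|t|.
\]
Fix also a radius $r\ll r_0$. Put $d_A(x,y)=\max_{0\le\theta\le1}d(\tau_{\theta A}x,\tau_{\theta A}y)$.

The next two lemmas are versions of the closing lemma \cite{KS} and the spectral decomposition \cite{BM}.

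\begin{lem}\label{closing}
Let $A\in\cC\setminus\{0\}$ and let $\eps$ be small.
\begin{enumerate}
\item If $x=\Phi_p(u,s,t)$, then $d_A(x,p)\asymp d^u(\tau_Au,\tau_Ap)+d(s,p)+|t|$ whenever either side is small.
\item If $|A|\ge C$ and $d(x,\tau_Ax)\le\eps$, there are $q,A'$ with $\tau_{A'}q=q$ and $|A-A'|+d_A(x,q)\le C\eps$.
\item If $\tau_Ap=p$, $\tau_{A'}q=q$ and $|A-A'|+d_A(p,q)\le\eps$, then $A'=A$ and $q=\tau_tp$ with $|t|\le C\eps$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We have $d_A(x,u)\le Cd(x,p)$, so backward contraction of $W^u$ gives the upper bound. Conversely, if $d_A(x,p)\le\eps$, then $d_A(u,p)\le C\eps$. By continuity in $\theta$, the point $\tau_{\theta A}u$ never leaves the local unstable leaf of $\tau_{\theta A}p$, on which $d^u\asymp d$.

(2) Let $\pi:W^u_\loc(x)\to W^u_\loc(\tau_Ax)$ be the holonomy along $W^{cs}$. The map $\tau_{-A}\pi$ sends the closed $\eps$-disc about $x$ into itself, so it has a fixed point $w$. Then $d_A(x,w)\le C\eps$, and $\tau_{A'}w\in W^s_{C\eps}(w)$ for some $A'$ with $|A-A'|\le C\eps$. The contraction $\tau_{A'}$ of $W^s(w)$ has a fixed point $q\in W^s_{C\eps}(w)$.

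(3) Write $q=\Phi_p(u,s,t)$. By (1), $\tau_Au\in W^u_{C\eps}(p)$. Also $q=\tau_{A'}q\in W^s_{C\eps}(\tau_{t+A'-A}\tau_Au)$. Comparing coordinates gives $A'=A$ and $\tau_Au=u$, so $u=p$. Now $q$ and $\tau_tp$ are fixed points of $\tau_A$ in one stable leaf, so they coincide.
\end{proof}

By (2), $\Omega$ contains the recurrent points of every $\tau_A$, $A\in\cW$.

\begin{lem}\label{basic}
The set $\Omega$ is a finite disjoint union of compact invariant sets $\Lambda$, the basic sets, with the following properties after decreasing $r_0$.
\begin{enumerate}
\item For $p\in\Lambda$, we have $\Phi_p(u,s,t)\in\Lambda$ if and only if $u,s\in\Lambda$.
\item For $x\in\Lambda$, the sets $W^{cs}(x)\cap\Lambda$ and $W^{cu}(x)\cap\Lambda$ are dense in $\Lambda$.
\end{enumerate}
If $\tau$ is minimal, then $\Omega=M$.
\end{lem}
\begin{proof}
Orbit segments can be glued. If $A,B\in\cC$ and $d(\tau_Ax,y)\le\eps$, define $x'$ by $\tau_Ax'\in W^u_\loc(\tau_Ax)\cap W^{cs}_\loc(y)$. Then $d(x,x')+d(\tau_{A+B}x',\tau_By)\le C\eps$.

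Write $T\to T'$ if there is a point $z\in W^{cu}(T)\cap W^{cs}(T')$. Suppose this arrow lies on a cycle of arrows. Any two points of a periodic torus are related by an element of $\cC$. Hence, for every $\eps$, there is a closed chain starting at $z$ made of a fixed number of orbit segments, with large times in $\cC$ and jumps at most $\eps$. Gluing and closing show that $z\in\Omega$. For a minimal action such points, with $T=T'$, are dense.

Call two tori equivalent if they lie on a common cycle. Tori passing near each other are equivalent, by the local product structure. So there are finitely many classes, and the closures $\Lambda$ of their unions are disjoint. Property (1) follows from the previous paragraph by approximation with periodic points.

Let $Y$ be the closure of $W^{cs}(x)\cap\Lambda$. If $T\subset\Lambda$ passes near $Y$, then $Y$ meets $W^{cu}(T)$ by (1), and so contains $T$ by invariance. Thus $Y$ is open and closed in $\Lambda$. The orbit of a point $z$ as above lies in $\Lambda$ and accumulates on $T$ and $T'$, so $Y$ contains both tori or neither. Hence $Y=\Lambda$. The case of $W^{cu}$ is symmetric.
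\end{proof}

\section{Measures and mixing on a basic set}

Fix a basic set $\Lambda$. All charts are now centered in $\Lambda$.

\begin{prop}\label{measures}
There are $h\in\fa^*$ and Radon measures $m^u,m^s$ on the strong leaves, whose supports are the intersections of the leaves with $\Lambda$, such that
\begin{equation}\label{scale}
m^u(\tau_aE)=e^{h(a)}m^u(E),\qquad m^s(\tau_aE)=e^{-h(a)}m^s(E)\qquad(a\in\fa).
\end{equation}
On the unstable and stable plaques of a chart, they are given by
\begin{equation}\label{hol}
e^{h(t)}dm^u(u)\qquad\text{and}\qquad e^{-h(t+\Delta(u,s))}dm^s(s).
\end{equation}
The formula
\begin{equation}\label{product}
dm=e^{-h(\Delta(u,s))}dm^u(u)\,dm^s(s)\,dt
\end{equation}
defines an invariant probability measure whose conditionals on strong plaques are proportional to $m^u$ and $m^s$. For $A\in\cW$ we have $h_m(\tau_A)=\htop(\tau_A|_\Lambda)=h(A)$.
\end{prop}
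\begin{proof}
A germ of stable holonomy between $cu$-leaves that joins two points of $\Lambda$ preserves $\Lambda$: conjugate by a power of $f$ and use Lemma \ref{basic}(1). Let $\mathcal M$ be the cone of families of Radon measures on the sets $W^{cu}(x)\cap\Lambda$ that are invariant under these germs. We give it the vague topology.

We first show $\mathcal M\ne0$, by Plante's argument \cite{P}. Choose a finite union $D$ of compact $cu$-plaques, intersected with $\Lambda$, whose relative interior is within stable distance $1$ of every point of $\Lambda$. Fix $x\in\Lambda$. Let $\mu_R$ be the counting measure of $W^s_R(x)\cap\Lambda$, restricted to the $cu$-leaves, and let $N(R)=\mu_R(D)$. A compact subset $D'\subset\Lambda$ of a $cu$-leaf meets $W^s(x)$ in a uniformly discrete set. Stable leaves have polynomial volume growth, since $f^n$ maps a ball of radius $2^n$ into a unit ball. So $N$ grows at most polynomially, and there are $R_j\to\infty$ with $N(R_j+j)/N(R_j-j)\to1$.

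Moving each point of $D'$ to $D$ by stable distance at most $1$ is a map of bounded multiplicity. Therefore $\mu_{R_j}(D')=O(N(R_j))$ and
\[
\mu_{R_j+j-1}(D')-\mu_{R_j-j+1}(D')=o(N(R_j)).
\]
Every cluster point of $\mu_{R_j}/N(R_j)$ is thus a nonzero element of $\mathcal M$.

Fix a continuous compactly supported $\varphi\ge1_D$ on the $cu$-leaves. Each $D'$ is covered by finitely many holonomy images of subsets of $D$. So $\{\mu(\varphi)=1\}$ is a compact base of $\mathcal M$. By Zorn's lemma there is a minimal nonzero closed convex $\tau$-invariant subcone. Each $\tau_a$ has an eigenvector in it, by the Schauder--Tychonoff theorem. By commutativity and minimality, $\tau_a$ acts on the whole subcone as a scalar. We obtain $\mu\neq0$ with $\mu(\tau_aE)=e^{h(a)}\mu(E)$, where $h$ is a continuous homomorphism, hence linear.

Locally, therefore, $d\mu=e^{h(t)}dm^u(u)\,dt$. This defines $m^u$ and gives its properties in \eqref{scale} and \eqref{hol}. The union of the supports is closed and is a union of sets $W^{cs}(x)\cap\Lambda$, so it equals $\Lambda$.

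The symmetric construction gives $m^s$, with some $h'$ in place of $h$. Integrating $m^s$ on stable plaques against the transverse measure $\mu$ gives a finite measure $m$, locally equal to $e^{h(t)-h'(t+\Delta)}dm^u\,dm^s\,dt$. It satisfies $m(\tau_aE)=e^{(h-h')(a)}m(E)$, so $h=h'$. We normalize its mass to $1$. The change of variable $t'=t+\Delta$ gives its unstable conditionals.

By compactness and \eqref{hol}, leaf balls of a fixed small radius centered in $\Lambda$ have measure bounded above and below. Lemma \ref{closing}(1) and \eqref{scale} now show that $\eps$-balls for $d_{nA}$ centered in $\Lambda$ have $m$-measure $\asymp_\eps e^{-nh(A)}$. The lower bound gives $\htop(\tau_A|_\Lambda)\le h(A)$, and the upper bound gives $h_m(\tau_A)\ge h(A)$.
\end{proof}

Iterating $f^{\pm1}$ about $\log_2(1/\eps)$ times gives, for $x\in\Lambda$ and small $\eps$,
\begin{equation}\label{lower}
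m^u(W^u_\eps(x)),\quad m^s(W^s_\eps(x)),\quad m(B(x,\eps))\ \ge\ \eps^C.
\end{equation}
Consequently, for each fixed $\gamma\in(0,1]$ and with norms taken on $(\Lambda,m)$,
\begin{equation}\label{interp}
\|F\|_\infty\le C\|F\|_2^{c}\|F\|_{C^\gamma}^{1-c}.
\end{equation}
Write $U_aF=F\circ\tau_a$ and $U_\chi=\int\chi(a)U_a\,da$. For $\bullet=s,u$ put
\[
\cE^\bullet(F)=\int\!\!\int_{W^\bullet_r(x)}|F(x)-F(y)|^2\,dm^\bullet(y)\,dm(x).
\]
The measure $dm^\bullet(y)\,dm(x)$ on nearby pairs is symmetric, because $m^\bullet$ gives the conditionals of $m$. Hence $\sqrt{\cE^\bullet}$ is a bounded seminorm on $L^2(m)$.

\begin{prop}\label{hopf}
Let $\Gamma'$ be the set of $\xi\in\fa^*$ for which there is a continuous $e_\xi\ne0$ on $\Lambda$ with $U_ae_\xi=e^{i\xi(a)}e_\xi$ for all $a$. Then $\Gamma'$ is a discrete group, $e_\xi$ is unique up to a scalar, and we may take $|e_\xi|\equiv1$. For $F,G\in L^2(m)$, as $A\to\infty$ in $\cC$,
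\[
\langle U_AF,G\rangle=\sum_{\xi\in\Gamma'}e^{i\xi(A)}\langle F,e_\xi\rangle\langle e_\xi,G\rangle+o(1).
\]
\end{prop}
\begin{proof}
The quantity $|e_\xi(x)-e_\xi(y)|$ is invariant under the action, so $e_\xi$ is constant along strong leaves. Lemma \ref{basic}(2) then gives uniqueness and constant modulus. Hence $\Gamma'$ is a group.

We use Coud\`ene's form of the Hopf argument \cite{Co}. Let $\cI^\bullet=\{F:\cE^\bullet(U_aF)=0\text{ for all }a\}$ and $\cI=\cI^s\cap\cI^u$. These subspaces are closed and invariant. We have $\cE^s(U_{a+A}F)\to0$ for Lipschitz $F$, hence for all $F\in L^2$. So weak limits of $U_AF$ lie in $\cI^s$. Likewise, weak limits of $U_{-A}G$ lie in $\cI^u$, so $U_AF\to0$ weakly if $F\perp\cI^u$. If $F\in\cI^u\cap\cI^\perp$, its weak limits lie in $\cI\cap\cI^\perp=0$. Thus $U_AF\to0$ weakly for all $F\perp\cI$.

Let $F\in\cI$. In a small chart, $F=F_1(u,t)=F_2(s,t+\Delta(u,s))$ almost everywhere. By Fubini, $F=F_2(s_0,t+\Delta(u,s_0))$ almost everywhere, for a typical $s_0$. So $U_\chi F$ is continuous when $\chi$ is smooth with small support. By the closed graph theorem $U_\chi:\cI\to C(\Lambda)$ is bounded, so $U_\chi$ is Hilbert--Schmidt on $\cI$. Letting $\chi$ run through an approximate identity, we see that $\cI$ has an orthonormal basis of joint eigenfunctions, all continuous. Finally, $\sum_{\xi\in\Gamma'}|\int\chi e^{i\xi}|^2<\infty$ shows that $\Gamma'$ is discrete.
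\end{proof}

\section{From correlations to periodic tori}

\begin{prop}\label{compare}
For $B\in\cC$ with $|B|\ge C$ we have
\begin{equation}\label{bounded}
\nu_1\{A:|A-B|\le2\}\le C.
\end{equation}
For each small $\eps$ there are finitely many points $x_i\in\Lambda$, weights $\mu_i\ge0$, and $m$-probability densities $G_i$ supported in $B(x_i,\eps^c)$ with $\|G_i\|_{C^\alpha}\le\eps^{-C}$, such that the following holds. If $\|F\|_{C^1}\le1$, $\|\phi\|_{C^1}\le1$, and $\phi$ is supported in the unit ball, then $\sum_i\mu_iF(x_i)=m(F)+O(\eps^c)$ and
\begin{equation}\label{comp}
\nu_F(\phi_B)=\sum_i\mu_iF(x_i)\int\phi_B(A)\langle U_AG_i,G_i\rangle\,dA+O\big(\eps^c+\eps^{-C}e^{-c|B|}\big).
\end{equation}
\end{prop}
\begin{proof}
\emph{Step 1: disjoint boxes.} Fix a chart $\Phi_o$, and call the part with coordinates of size less than $r_0/2$ its core. Let $\Sigma$ be the intersection of $\Lambda$ with a slice $\{t=t_0\}$ of the core. Let
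\[
\mathcal P=\{(p,A'):p\in\Sigma,\ \tau_{A'}p=p,\ |A'-B|\le2\}.
\]
Fix a small $\rho>0$. For $(p,A')\in\mathcal P$, consider the injective map
\[
(z,y,t,t')\longmapsto(x,A)=\big(\Phi_p(\tau_{-A'}z,y,t),\ A'+t'-t\big),
\]
where $z\in W^u_\rho(p)\cap\Lambda$, $y\in W^s_\rho(p)\cap\Lambda$ and $|t|,|t'|<\rho$. Call its image a box. On it $d_{A'}(x,p)\le C\rho$, so distinct boxes are disjoint by Lemma \ref{closing}(3). H\"older continuity and stable contraction give
\begin{equation}\label{near}
d(x,\tau_ty)+d(\tau_Ax,\tau_{t'}z)\le Ce^{-c|B|}.
\end{equation}
By \eqref{scale} and \eqref{product},
\begin{equation}\label{jac}
dm(x)\,dA=\big(1+O(e^{-c|B|})\big)e^{-h(A')}\,dm^u(z)\,dm^s(y)\,dt\,dt'.
\end{equation}
Each box has measure at least $ce^{-h(A')}$ and lies in $\Lambda\times\{|A-B|\le3\}$. Hence $\sum_{\mathcal P}e^{-h(A')}\le C$. Integrating over $t_0$ and covering $\Lambda$ by finitely many cores proves \eqref{bounded}.

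\emph{Step 2: a product function.} Let $g=g_1(u)g_2(s)g_3(t)$ on $\Lambda$ in the chart $\Phi_o$, supported in a fixed compact part of the core. Assume that each $g_l$ takes values in $[0,1]$, is $C/\eps$-Lipschitz, and has support of diameter $O(\eps)$. Take $t_0\in\operatorname{supp}g_3$.

Suppose $x,\tau_Ax\in\operatorname{supp}g$ and $|A-B|\le1$. Lemma \ref{closing}(2) gives a periodic point $\eps^c$-close to $x$ for $d_A$. It lies in $\Lambda$, since the basic sets are separated. Slide it along its orbit to $\Sigma$. Lemma \ref{closing}(1) then shows that $(x,A)$ lies in the corresponding box. By \eqref{near} and \eqref{jac},
\[
\int\phi_B(A)\langle U_Ag,g\rangle\,dA=\sum_{\mathcal P}e^{-h(A')}I(p,A')+O(\eps^{-1}e^{-c|B|}),
\]
where
\[
I(p,A')=\int\phi_B(A'+t'-t)\,g(\tau_ty)\,g(\tau_{t'}z)\,dm^u(z)\,dm^s(y)\,dt\,dt'.
\]
In the chart $\Phi_o$ write $p=(u_p,s_p,t_0)$, $y=(u_p,s,t_0)$ and $z=(u,s_p,t_z)$. Then
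\[
g(\tau_ty)g(\tau_{t'}z)=g_1(u_p)g_2(s_p)\cdot g_1(u)g_2(s)g_3(t_0+t)g_3(t_z+t').
\]
Where this is nonzero, $y$ and $z$ are $\eps^c$-close to $p$, and $t,t',t_z-t_0=O(\eps^c)$. So the restriction to radius $\rho$ has no effect. By \eqref{hol}, on the same set,
\[
dm^u(z)\,dm^s(y)=(1+O(\eps^c))\,e^{-h(\Delta_o(u,s))}dm^u(u)\,dm^s(s).
\]
Therefore
\[
I(p,A')=\big(\phi_B(A')+O(\eps^c)\big)\,m(g)\,g_1(u_p)g_2(s_p)\int g_3.
\]
Since $\sum_{p\in T\cap\Sigma}g_1(u_p)g_2(s_p)\int g_3=\int_Tg\,d\lambda_T$, we obtain
\begin{equation}\label{one}
\nu_g(\phi_B)=\frac1{m(g)}\int\phi_B(A)\langle U_Ag,g\rangle\,dA+O\Big(\eps^c\nu_g\{|A-B|\le2\}+\frac{e^{-c|B|}}{\eps\,m(g)}\Big).
\end{equation}

\emph{Step 3: summation.} Fix a finite Lipschitz partition of unity $(\chi_o)$ on $\Lambda$, compactly supported in cores. In each of the three coordinate spaces of $\Lambda$ in a chart, choose a maximal $\eps$-separated set $\{v_j\}$, and normalize the functions $(2\eps-d(\cdot,v_j))_+$ to have sum $1$. These functions have bounded overlap. Let $(g^i)$ list, over all charts, those triple products whose support meets that of the corresponding $\chi_o$. There are at most $\eps^{-C}$ of them, they satisfy the hypotheses of Step 2, and $m(g^i)\ge\eps^C$ by \eqref{lower}.

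Choose $x_i\in\operatorname{supp}g^i$ and put $w_i=\chi_o(x_i)$. Then $\sum_iw_iF(x_i)g^i=F+O(\eps^c)$ uniformly on $\Lambda$. Set $\mu_i=w_im(g^i)$ and $G_i=g^i/m(g^i)$. Summing \eqref{one} and using \eqref{bounded} gives \eqref{comp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By \eqref{bounded}, approximation and translation, we may assume that $F$ and $\phi$ are smooth and that $\phi$ is supported in the unit ball. For fixed $\eps$, Proposition \ref{hopf} gives
\[
\int\phi_B(A)\langle U_AG_i,G_i\rangle\,dA=\sum_{\xi\in\Gamma'}|\langle G_i,e_\xi\rangle|^2\int\phi_Be^{i\xi}+o(1).
\]
The numbers $|\int\phi_Be^{i\xi}|$ are independent of $B$ and summable over $\Gamma'$. For each $\xi$, the factor $|\langle G_i,e_\xi\rangle|\le1$ tends to $1$ as $\eps\to0$, uniformly in $i$. Let $B\to\infty$ and then $\eps\to0$ in \eqref{comp}. This proves the asymptotic formula with $H$ replaced by $H'=\{a:\xi(a)\in2\pi\Z\text{ for all }\xi\in\Gamma'\}$.

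Evaluating $e_\xi$ on periodic tori gives $H\subset H'$. If $H\ne H'$, take $\phi\ge0$ supported off $H$ with $\lambda_{H'}(\phi)>0$, and let $B\to\infty$ in $L(T)\cap\cC$ for some $T\subset\Lambda$. Then $\nu_1(\phi_B)=0$, which contradicts the formula just proved. So $H=H'$ and $\Gamma=\Gamma'$.
\end{proof}

\section{Closed forms and a Poincar\'e inequality}

In this section and the next, $\Lambda=M$. Since $M$ is compact and connected and $\tau$ permutes leaves, a chain of charts gives the following.
\begin{equation}\label{chain}
\parbox{0.85\textwidth}{For all $p,x$ there are $b\in\fa$ with $|b|\le C$ and an $su$-path from $x$ to $\tau_bp$ with at most $C$ arcs, each of length at most $C$.}
\end{equation}
Following Brin \cite{Br}, let $\cG$ be the set of $a\in\fa$ such that some $p$ is joined to $\tau_ap$ by an $su$-path. By \eqref{chain}, every $x$ is then joined to $\tau_ax$, through $\tau_bp$ and $\tau_{a+b}p$. The number and lengths of the arcs are bounded independently of $x$. So $\cG$ is a group, and $\tau$ is accessible if and only if $\cG=\fa$.

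\begin{lem}\label{forms}
\begin{enumerate}
\item The group $\cG$ contains a linear subspace $\fb$ with $\fb^\perp\subset V$, and finitely many elements $a_j$ with $\delta(\xi)\asymp\sum_j|e^{i\xi(a_j)}-1|$ on $V$.
\item $V=0$ if and only if $\tau$ is accessible.
\item The functions $e_\xi$ are smooth, and $\Gamma=\{\xi\in V:\delta(\xi)=0\}$.
\item $\Gamma=0$ if and only if $\tau$ is minimal.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Each value $\Delta_p(u,s)$ lies in $\cG$, since $\Phi_p(u,s,0)$ is joined both to $p$ and to $\tau_{\Delta_p(u,s)}p$. These values generate a path connected subgroup $\fb$ of $\fa$. Such a subgroup is a linear subspace \cite{Y}.

If $\xi\in\fb^\perp$, the function $\xi(t)$ in any chart is constant on stable and unstable plaques and affine on orbits. It is therefore uniformly smooth along the transverse foliations $W^u$ and $W^{cs}$, and hence smooth by Journ\'e's theorem \cite{J}. Its differential is the invariant form equal to $\xi$ on $E_0$ and to $0$ on $E_s\oplus E_u$. Thus $\xi\in V$.

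Represent a basis of $H_1(M;\Z)$ modulo torsion by loops made of stable, unstable and orbit arcs. Let $a_j$ be the total orbit displacement of the $j$th loop. Translating the arcs by the action shows that $a_j\in\cG$. The period of $\omega_\xi$ on this loop is $\xi(a_j)$.

(2) If $V=0$, then $\fb=\fa$. Conversely, for $\xi\in V$ the set $\xi(\cG)$ consists of periods of $\omega_\xi$, so it is countable. If $\cG=\fa$, this forces $\xi=0$.

(3) Journ\'e's theorem applies to $e_\xi$ in the same way, and $-i\,de_\xi/e_\xi=\omega_\xi$ has periods in $2\pi\Z$. Conversely, if $\delta(\xi)=0$, then $\exp(i\int\omega_\xi)$ is an eigenfunction.

(4) If $\tau$ is minimal, every $e_\xi$ is constant. If $\Gamma=0$, then $f$ is mixing for the fully supported measure $m$. So for any nonempty open $O$ and any $\eps$, some $f^nO$ is $\eps$-dense. Given $x$, choose $y\in O$ with $d(f^nx,f^ny)\le\eps$, and let $w\in W^s_\loc(f^nx)\cap W^{cu}_\loc(f^ny)$. Then $f^{-n}w\in W^s(x)$ is $C\eps$-close to $O$. Hence $W^s(x)$ is dense, and likewise $W^u(x)$.
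\end{proof}

\begin{prop}\label{poincare}
Assume (a) and fix $\gamma\in(0,1]$. If $\|F\|_{C^\gamma}\le1$, then
\[
\|F-m(F)\|_\infty\le C\big(\cE^s(F)+\cE^u(F)\big)^c.
\]
\end{prop}
\begin{proof}
Let $\eta=\eta(F)$ be the maximum of $|F(x)-F(y)|$ over pairs at stable or unstable distance at most $r/2$. By H\"older continuity of $F$ and of the foliations, and by \eqref{lower}, the difference is at least $\eta/2$ on a set of pairs of measure at least $c\eta^C$. So $\eta\le C(\cE^s(F)+\cE^u(F))^c$. It remains to bound the oscillation of $F$ by $C\eta^c$.

For $a\in\cG$, let $\|a\|_*$ be the least constant such that $\|U_aG-G\|_\infty\le\|a\|_*\eta(G)$ for all continuous $G$. It is finite, by the uniform bound on paths noted after \eqref{chain}. It is also symmetric, subadditive and lower semicontinuous. By Baire's theorem it is bounded on the unit ball of $\fb$.

Let $\sigma$ be the spectral measure of $F$, so that $\|U_aF-F\|_2^2=\int|e^{i\xi(a)}-1|^2d\sigma(\xi)$. Averaging over the unit ball of $\fb$, and also taking $a=a_j$, we get
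\[
\int D^2\,d\sigma\le C\eta^2,\qquad D(\xi):=\min\{1,\operatorname{dist}(\xi,\fb^\perp)\}+\sum_j|e^{i\xi(a_j)}-1|.
\]

We claim that $D(\xi)\ge c\min\{|\xi|,|\xi|^{-N}\}$. On $\fb^\perp$ we have $D\asymp\delta$. There the claim is (a) for $|\xi|\ge1$, and follows from $\delta(k\xi)\le k\delta(\xi)$ for $|\xi|<1$. For general $\xi$, let $\xi'$ be its orthogonal projection to $\fb^\perp$. Then $D(\xi)\ge\min\{1,|\xi-\xi'|\}$ and $D(\xi)\ge D(\xi')-C|\xi-\xi'|$. One of these two bounds gives the claim.

Averaging over $|a|\le1/R$ and using $\|F\|_{C^\gamma}\le1$ gives $\sigma\{|\xi|>R\}\le CR^{-2\gamma}$. Hence, for $|b|\le C$ and $R\ge1$,
\[
\|U_bF-F\|_2^2\le CR^{2N}\eta^2+CR^{-2\gamma}.
\]
Optimizing in $R$ and using \eqref{interp} gives $\|U_bF-F\|_\infty\le C\eta^c$. By \eqref{chain}, $|F(x)-F(p)|\le C\eta^c$ for all $x,p$.
\end{proof}

\section{Quantitative mixing}

Define
\begin{gather*}
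|F|_s=\sup_{n\ge0}\ \sup_{d^s(x,y)\le r}2^{\alpha n}|F(f^nx)-F(f^ny)|,\\
\|F\|_{cs}=\|F\|_\infty+|F|_s+\sup_{0<|a|\le1}\frac{\|U_aF-F\|_\infty}{|a|}.
\end{gather*}
Replacing $r$ by $Cr$ gives an equivalent seminorm, by subdividing stable arcs. Clearly $|F|_s\le C\|F\|_{C^\alpha}$. Since $f^{-1}$ is Lipschitz, $|F|_s$ controls the $\gamma$-H\"older constant of $F$ along stable leaves, for some $\gamma\in(0,\alpha]$. Fix this $\gamma$ and put $\|F\|_\cB=\|F\|_{C^\gamma}+|F|_s$.

Any $A\in\cC$ can be written as $jA_0+A'$, with $j=\lfloor c|A|\rfloor$ and $A'$ in a fixed larger proper cone. Since $\tau_{A'}$ is uniformly Lipschitz on stable leaves,
\begin{equation}\label{stable}
|U_AF|_s\le Ce^{-c|A|}|F|_s\qquad(A\in\cC).
\end{equation}

\begin{lem}\label{P}
There is a self-adjoint operator $0\le P\le1$ on $L^2(m)$ such that $PF(x)$ is an average of $F$ over $W^u_{Cr}(x)$, and
\[
\langle(1-P)F,F\rangle\ge c\,\cE^u(F),\qquad\|PF\|_\cB\le C\|F\|_{cs}.
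\]
\end{lem}
\begin{proof}
The operator
\[
\cK F(x)=\int_{W^u_\loc(x)}(2r-d(x,y))_+F(y)\,dm^u(y)
\]
is self-adjoint. The functions $Z=\cK1$ and $Y=\cK(Z^{-1})$ are bounded above and below. Put
\[
P=Z^{-1}\cK\,Y^{-1}\cK\,Z^{-1},
\]
where functions act by multiplication. Then $P\ge0$ and $P1=1$. The kernel $P(x,y)$ with respect to $m^u$ is symmetric and nonnegative, and is at least $c$ when $d^u(x,y)\le r$. Thus
\[
\langle(1-P)F,F\rangle=\tfrac12\iint P(x,y)|F(x)-F(y)|^2\,dm^u(y)\,dm(x)\ge c\,\cE^u(F).
\]

We next show that $\|\cK F\|_{cs}\le C\|F\|_{cs}$. The bound along orbits follows by substituting $y\mapsto\tau_ay$ and using \eqref{scale}. For the stable bound, let $x=f^nx_0$ and $x'=f^nx_0'$, with $d^s(x_0,x_0')\le r$. Parametrize the relevant part of $W^u_\loc(x')$ by
\[
y'=\Phi_x(y,x',a),\qquad a=-\Delta_x(y,x'),\qquad y\in W^u_{Cr}(x).
\]
By \eqref{hol}, $dm^u(y')=e^{h(a)}dm^u(y)$. For $0\le j\le n$, the points $f^{-j}x$, $f^{-j}x'$, $f^{-j}y$ are $Cr$-close. So the local intersections defining $y'$ and $a$ commute with $f^{-1}$ at each of these steps. It follows that
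\[
|a|=|\Delta_{x_0}(f^{-n}y,x_0')|\le C2^{-\alpha n},\qquad d^s(f^{-n}y',f^{-n}\tau_ay)\le Cr.
\]
Hence $|F(y')-F(y)|\le C2^{-\alpha n}\|F\|_{cs}$. Also $d(x,x')+d(y,y')\le C2^{-\alpha n}$, by H\"older continuity of the chart. Comparing the two integrals gives $|\cK F(x)-\cK F(x')|\le C2^{-\alpha n}\|F\|_{cs}$.

Functions of finite $cs$-norm form an algebra, which contains $Z^{-1}$ and $Y^{-1}$. So $\|PF\|_{cs}\le C\|F\|_{cs}$. Finally, $\cK F$ is Lipschitz along unstable leaves with constant $C\|F\|_\infty$, and hence so is $PF$. The bounds in the three directions control $\|PF\|_{C^\gamma}$.
\end{proof}

\begin{prop}\label{contraction}
Assume (a). There is $N$ with the following property. Let $\ell\ge2$, and let $\chi\in C_c^\infty(\fa)$ satisfy
\[
\operatorname{supp}\chi\subset\{A\in\cC:|A|\ge N\log\ell\},\qquad\sup_{\xi\in\fa^*}\Big|\int\chi e^{i\xi}\Big|\le1,\qquad\|\chi\|_{L^1}+\|\nabla\chi\|_{L^1}\le\ell.
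\]
Then for all $k\ge0$ and all $F,G\in C^\alpha$ with $m(F)=0$,
\[
|\langle U_\chi^kF,G\rangle|\le C(1-\ell^{-N})^k\|F\|_{C^\alpha}\|G\|_{C^\alpha}.
\]
\end{prop}
\begin{proof}
In this proof $C,c$ do not depend on $N$, which is chosen large. Put $Q=U_\chi$. By the spectral theorem, $Q$ is a contraction of $L^2(m)$. Both $P$ and $Q$ preserve the functions of mean zero. By \eqref{stable},
\begin{equation}\label{Qs}
|QF|_s\le C\ell^{1-cN}|F|_s.
\end{equation}
The other two terms of $\|QF\|_{cs}$ add up to at most $\ell\|F\|_\infty$. Lemma \ref{P}, \eqref{interp} and Young's inequality give
\begin{equation}\label{LY}
\|PQF\|_\cB\le C\ell\|F\|_\infty+C\ell^{1-cN}|F|_s\le\tfrac14\|F\|_\cB+\tfrac K4\|F\|_2,
\end{equation}
where $K=\ell^{C_1}$ and $C_1$ is independent of $N$.

Let $\|F\|_K=\max\{\|F\|_2,K^{-1}\|F\|_\cB\}$ and $\theta=1-\ell^{-N}\ge3/4$. We claim that
\begin{equation}\label{step}
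\|PQF\|_K\le\theta\|F\|_K\qquad\text{if }m(F)=0.
\end{equation}
Let $\|F\|_K\le1$, $F_1=QF$ and $F_2=PF_1$. By \eqref{LY}, $\|F_2\|_\cB\le K/2$. Suppose that $\|F_2\|_2>\theta$. Then
\[
\langle(1-P^2)F_1,F_1\rangle=\|F_1\|_2^2-\|F_2\|_2^2\le2\ell^{-N}.
\]
Since $0\le P\le1$, both $(1-P)^2$ and $P^2(1-P)$ are at most $1-P^2$. Hence
\[
\|F_1-F_2\|_2^2\le2\ell^{-N},\qquad\cE^u(F_2)\le C\ell^{-N}.
\]
By \eqref{Qs},
\[
\cE^s(F_2)\le C\|F_1-F_2\|_2^2+C|F_1|_s^2\le C\ell^{-N}+CK^2\ell^{2-cN}.
\]
Proposition \ref{poincare}, applied to $F_2/K$, now gives
\[
\tfrac34\le\|F_2\|_2\le CK(\ell^{-N}+\ell^{2-cN})^c.
\]
For $N$ large, this is false for every $\ell\ge2$. This proves \eqref{step}.

It remains to remove $P$. Telescoping gives
\[
\langle Q^kF,G\rangle=\langle(PQ)^kF,G\rangle+\sum_{j=1}^k\big\langle Q(PQ)^{j-1}F,\ (1-P)(Q^*)^{k-j}G\big\rangle.
\]
The function $(Q^*)^nG$ is an integral of the functions $G\circ\tau_{-A}$, over $A\in\cC$ with $|A|\ge cnN\log\ell$, against a kernel of $L^1$-norm at most $\ell^n$. Since $P$ averages over local unstable leaves,
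\[
\|(1-P)(Q^*)^nG\|_\infty\le C\ell^{n(1-cN)}\|G\|_{C^\alpha}\le C2^{-n}\|G\|_{C^\alpha}.
\]
Combine this with \eqref{step}, with $\|F\|_K\le C\|F\|_{C^\alpha}$, and with $\sum_{j\le k}\theta^{j-1}2^{j-k}\le C\theta^k$.
\end{proof}

\begin{prop}\label{rapid}
Assume (a). For every $q$ there are $n,C_q$ such that, for $B\in\cC\setminus\{0\}$,
\[
|\langle U_BF,G\rangle-m(F)\overline{m(G)}|\le C_q|B|^{-q}\|F\|_{C^\alpha}\Big(\|G\|_{C^\alpha}+\max_{|I|\le n}\|X^IG\|_2\Big).
\]
Here $X^I$ denotes a derivative along the orbits, with multi-index $I$.
\end{prop}
\begin{proof}
We may assume that $m(F)=0$ and that $|B|$ is large. Take $N$ from Proposition \ref{contraction} for a slightly larger cone. Put $k=\lfloor|B|^{1/2}\rfloor$ and $\ell=|B|^{1/(4N)}$. Fix a probability density $\chi_0\in C_c^\infty(\fa)$ with nonnegative Fourier transform, and let $S=\int\chi_0(a)U_{a/\sqrt\ell}\,da$. Then $0\le S\le1$. Put $S'=1-(1-S)^n$.

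The operator $U_{B/k}S'$ has the form $U_\chi$, with $\|\chi\|_{L^1}+\|\nabla\chi\|_{L^1}\le C_n\sqrt\ell\le\ell$. The other hypotheses of Proposition \ref{contraction} also hold, so
\[
|\langle U_BF,(S')^kG\rangle|\le Ce^{-c|B|^{1/4}}\|F\|_{C^\alpha}\|G\|_{C^\alpha}.
\]
By the spectral theorem,
\[
\|G-(S')^kG\|_2\le k\|(1-S)^nG\|_2\le C_nk\ell^{-n/2}\max_{|I|\le n}\|X^IG\|_2.
\]
Choose $n$ large.
\end{proof}

\begin{proof}[Proof that (a), (c) and (d) are equivalent]
Assume (a). For any $q'$, Proposition \ref{rapid} shows that the integral in \eqref{comp} is
\[
\langle U_BG_i,U_\phi^*G_i\rangle=\int\phi+O_{q'}\big(\eps^{-C}\|\phi\|_{C^n}|B|^{-q'}\big).
\]
The exponent $C$ does not depend on $q'$, because the orbit derivatives fall on $\phi$. Choose $\eps$ with $\eps^c=|B|^{-q}$, and then $q'$ large. This proves (c), which contains (d).

Assume (d). For $\xi\in V$ write
\begin{equation}\label{split}
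\omega_\xi=\omega'+\beta,\qquad[\omega']\in2\pi H^1(M;\Z),\qquad\|\beta\|_{C^j}\le C_j\delta(\xi)\ \text{ for all }j,
\end{equation}
by taking $\beta$ harmonic. Integrating over the loop $\theta\mapsto\tau_{\theta A}p$, $p\in T$, gives $|e^{i\xi(A)}-1|\le C|A|\delta(\xi)$ for $A\in L(T)$.

Fix a smooth probability density $\phi$ supported in the unit ball, and take $B\in\cC$ with $|B|=|\xi|^{(n+1)/q}$. As $|\xi|\to\infty$, (d) gives $\nu_1(\phi_B)\to1$ and $\nu_1(e^{i\xi}\phi_B)\to0$. These two numbers differ by at most $C|B|\delta(\xi)$. So $\delta(\xi)\ge c|\xi|^{-(n+1)/q}$ for large $\xi$. The inequality $\delta(k\xi)\le k\delta(\xi)$ extends this to $|\xi|\ge1$.
\end{proof}

\section{Resonances}

\subsection{The trace formula}
Let $A_1\in\cW$, and let $\psi$ be a smooth probability density supported in a sufficiently small neighborhood of $A_1$. For $z\in\fa^*_{\mathbb C}$ put
\begin{align*}
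R(z)&=\int\psi(A)e^{-z(A)}e^{-\mathbf X_A}\,dA,\\
c_k(z)&=\sum_T\sum_{A\in L(T)}\lambda_T(T)\,\psi^{*k}(A)e^{-z(A)}\,\frac{\operatorname{tr}(e^{-\mathbf X_A}|_{\mathbf E_x})}{|\det(1-d_x\tau_{-A}|_{E_s\oplus E_u})|},
\end{align*}
where $x\in T$. We quote two facts from \cite[\S4]{GGHW} and \cite[Propositions 4.4 and 4.6, proof of Proposition 4.10]{GGW}. For bundles of forms see also \cite[\S3.3 and Propositions 4.2, 4.3]{H}. They are microlocal statements about admissible lifts of the action, and their proofs use no transitivity or minimality.

\begin{enumerate}
\item[(R1)] For $\Re z$ in a given bounded set, there is an anisotropic Sobolev space on which $C^\infty(M)$ acts continuously by multiplication and the operators $e^{-\mathbf X_A}$, $A\in\operatorname{supp}\psi$, are uniformly bounded. On it, the spectrum of $R(z)$ in $\{|w|>1/2\}$ is discrete. It consists of those numbers $w_\zeta=\int\psi e^{\zeta-z}$ that lie in this region, where $\zeta$ runs over the resonances with multiplicity.
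\item[(R2)] The number $c_k(z)$ is the flat trace of $R(z)^k$. If $\sum_{k\ge1}c_k(z)w^{-k}$ converges for $|w|>1$, it continues meromorphically to $\{|w-1|<1/2\}$. Its poles there are the eigenvalues $w_0$ of $R(z)$. They are simple, with residue $w_0$ times the algebraic multiplicity.
\end{enumerate}

The eigenvalues of $d_x\tau_{-A}$ are exponentially large on $E_s$ and exponentially small on $E_u$. So the numerator and denominator of the fraction in $c_k$ both equal $|\det(d_x\tau_{-A}|_{E_s})|(1+O(e^{-c|A|}))$. The orientation twist removes the sign from the numerator. Thus the fraction is $1+O(e^{-c|A|})$.

Consider one basic set $\Lambda_j$, with its measure $\nu_1$, and put $\phi=\psi e^{h_j-z}$. Then
\begin{equation}\label{conv}
\psi^{*k}e^{h_j-z}=\phi^{*k}=\int\phi^{*(k-1)}(B)\,\phi_B\,dB.
\end{equation}
Here $B$ lies in a fixed proper cone and $|B|\asymp k$. By \eqref{bounded}, the contribution of $\Lambda_j$ to $c_k(z)$ is
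\begin{equation}\label{contrib}
\nu_1(\phi^{*k})+O\big(e^{-ck}\|\phi\|_{L^1}^k\big)=O\big(\|\phi\|_{L^1}^k\big).
\end{equation}

\subsection{Proof of Theorem \ref{B}}\label{proofB}
(1) Since $\Omega$ contains the recurrent points, the variational principle gives $\htop(\tau_A)=\max_jh_j(A)$. Suppose that $\Re\zeta(A_1)>\max_jh_j(A_1)$ for some resonance $\zeta$. Take $z=\zeta$ and $\psi$ with small support. By \eqref{contrib}, $c_k(z)$ decays exponentially. So the series in (R2) has no pole at $w_\zeta=1$, a contradiction.

(2) Take $z=h+i\xi$. Choose $\psi$ supported in the given open set, with $h_j<h$ on its support whenever $h_j\ne h$. The contributions of these $j$ tend to zero. If $h_j=h$, Theorem \ref{A} and \eqref{conv} give
\[
\nu_1(\phi^{*k})=\sum_{\xi'\in\Gamma_j}\Big(\int\psi e^{i(\xi'-\xi)}\Big)^k+o(1)\longrightarrow1_{\Gamma_j}(\xi).
\]
Hence $c_k(z)$ tends to $\#\{j:h_j=h,\ \xi\in\Gamma_j\}$. By Abel summation, this limit is the residue at $w=1$. By (1), $|e^{\zeta-z}|\le1$ on $\operatorname{supp}\psi$ for every resonance, so $w_\zeta=1$ only if $\zeta=z$. The residue is therefore the multiplicity of $z$.

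(3) The location and simplicity follow from (2), and the last assertion is Lemma \ref{forms}(4). For the resonant states we follow \cite[Proposition 3.2]{H}. For a test form $\varphi$ of degree $\kappa+\dim E_u$, twisted by the orientation of $E_u$ and supported in a chart, put
\[
\langle\mathbf m^s,\varphi\rangle=\int\Big(\int_{W^{cu}_\loc(s)}e^{-h(t+\Delta)}\varphi\Big)dm^s(s).
\]
By \eqref{hol}, this defines a nonzero current that does not depend on the chart. It is a section of $\mathbf E$, since each $X_a$ is tangent to the plaques. By \eqref{scale}, $e^{-\mathbf X_a}\mathbf m^s=e^{h(a)}\mathbf m^s$. The $cu$-plaques are uniformly smooth, and so is $t+\Delta$ on them, being constant on unstable plaques and affine on orbits. Nonstationary phase along the plaques gives $\mathrm{WF}(\mathbf m^s)\subset E_u^*$. Since $e_\xi$ is smooth, the resonant states at $h+i\xi$ are the multiples of $\overline{e_\xi}\,\mathbf m^s$. \qed

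\subsection{End of the proof of Theorem \ref{C}}
Assume (a). Fix $\xi\in\fa^*$, and let $z=h+i\xi$ and $\phi=\psi e^{-i\xi}$. Integrating \eqref{comp} as in \eqref{conv} gives
\[
c_k(z)=\sum_i\mu_i\langle U_\phi^kG_i,G_i\rangle+O_\xi(\eps^c+\eps^{-C}e^{-ck}).
\]
Proposition \ref{contraction} applies to $\chi=\phi^{*n}$, with $\ell=C(1+|\xi|)$ and $n=\lceil C\log\ell\rceil$. Write $k=nk'+k''$ with $0\le k''<n$, and apply it to $F=U_\phi^{k''}(G_i-1)$. We get
\[
c_k(z)=\Big(\int\phi\Big)^k+O_\xi\big(\eps^c+\eps^{-C}\exp(-ck\ell^{-N-1})\big).
\]
The exponents do not depend on $\xi$. Take $\eps=\exp(-c'k\ell^{-N-1})$ with $c'$ small. The error becomes $O_\xi(\theta^k)$, with $\theta=1-c\ell^{-N-1}>1/2$.

By (R2), the only possible eigenvalue of $R(z)$ in $(\theta,1]$ is $\int\phi$, with multiplicity one. This eigenvalue is $w_h$, so it is accounted for by the resonance $h$. Let $\zeta\ne h$ be a resonance with $\Im\zeta=\xi$. Then $w_\zeta=\int\psi e^{\Re\zeta-h}$ lies in $(0,1]$, and so
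\[
1-C|\Re\zeta-h|\le w_\zeta\le\theta.
\]
This proves (b).

For the converse we show the following.
\begin{equation}\label{create}
\parbox{0.85\textwidth}{If $\xi\in V$ and $\delta(\xi)$ is small, there is a resonance $\zeta$ with $|\Re\zeta-h|\le C\delta(\xi)$ and $|\Im\zeta-\xi|\le C$.}
\end{equation}
Use \eqref{split}. The function $E=\exp(i\int\omega')$ is smooth and has modulus one. Put $\beta_A=\int_0^1\beta(X_A)\circ\tau_{-tA}\,dt$. Then $E/(E\circ\tau_{-A})=e^{i\xi(A)-i\beta_A}$, so
\[
E\,R(h+i\xi)\,E^{-1}=\int\psi(A)e^{-h(A)}e^{-i\beta_A}e^{-\mathbf X_A}\,dA=R(h)+O(\delta(\xi))
\]
in operator norm. By Theorem \ref{B}, $1$ is an isolated, algebraically simple eigenvalue of $R(h)$. Hence $R(h+i\xi)$ has an eigenvalue
\[
w_\zeta=\int\psi e^{\zeta-h-i\xi}=1+O(\delta(\xi)).
\]
The linear form $h-\Re\zeta$ is nonnegative on the open set $\cW$, so it is at least $c|h-\Re\zeta|$ on $\operatorname{supp}\psi$. Thus $|\Re\zeta-h|\le C\delta(\xi)$. It follows that $|\int\psi e^{i(\Im\zeta-\xi)}|\ge1/2$, and the Riemann--Lebesgue lemma bounds $|\Im\zeta-\xi|$. This proves \eqref{create}.

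For large $\xi$, the resonance in \eqref{create} differs from $h$. So (b) gives a polynomial lower bound on $\delta(\xi)$ for large $\xi$, and hence (a). If $V\ne0$, recurrence of linear flows on the torus $H^1(M;\R)/2\pi H^1(M;\Z)$ gives a sequence $\xi\to\infty$ in $V$ with $\delta(\xi)\to0$. By \eqref{create}, there is then no uniform gap. With Lemma \ref{forms}(2), this completes the proof. \qed

\section{Counting and examples}

\subsection{Proof of Corollary \ref{D}}
We have $H=\fa$ by Lemma \ref{forms}(4). Also $h\ne0$: otherwise \eqref{scale} would give unstable leaves finite mass, contrary to \eqref{lower}. Since $h\ge0$ on the open set $\cW$, it is positive there.

We may assume $F\ge0$. By \eqref{bounded}, and by Lemma \ref{closing}(3) for bounded periods, the terms with $h(A)\le R/2$ contribute $O(R^\kappa e^{R/2})$. The remaining terms sum to $e^R\nu_F(g)$, where $g=e^{h-R}1_{\cC\cap\{R/2<h\le R\}}$.

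Let $g^+$ and $g^-$ be the supremum and infimum of $g$ over $\eps$-balls. Let $\phi$ be a smooth probability density supported in the $\eps$-ball, obtained by rescaling a fixed one. Then $g^-*\phi\le g\le g^+*\phi$, so
\[
\int g^-(B)\nu_F(\phi_B)\,dB\le\nu_F(g)\le\int g^+(B)\nu_F(\phi_B)\,dB.
\]
Since $\cC$ is convex and $\operatorname{vol}(\cC\cap\{h\le t\})=vt^\kappa$,
\[
\int g^\pm=\kappa vR^{\kappa-1}\big(1+O(\eps+R^{-1})\big).
\]
Apply Theorem \ref{A}, letting $R\to\infty$ and then $\eps\to0$. Under (a), statement (c) with $q=1$ gives $\nu_F(\phi_B)=m(F)+O(\eps^{-C}R^{-1})$. Taking $\eps=R^{-1/(C+1)}$ gives the error term. \qed

\subsection{Examples}\label{examples}

\emph{A homological criterion.} Suppose that $H_1(T;\R)\to H_1(M;\R)$ is zero for one periodic torus $T$. Every $\xi\in V$ then vanishes on $L(T)$, so $V=0$. This condition and the density of compact orbits depend only on the orbit foliation. Both hold for a product of geodesic flows of closed negatively curved surfaces: take for $T$ a product of null-homologous closed geodesics. So statements (a)--(d) hold for every Anosov time change of such a product. This includes the actions in \cite[Appendix A]{H}, obtained there from Vinhage's construction, which have no rank one factor and for which $m$ is not the SRB measure.

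\emph{Minimality is not enough.} Let $X$ generate the geodesic flow on the unit tangent bundle $S\Sigma$ of a closed oriented hyperbolic surface. Let $\vartheta$ be the pullback of a closed $1$-form on $\Sigma$ with period group $\Z$. For $b\in\R$, consider on $M=S\Sigma\times\R/\Z$, with circle coordinate $y$, the commuting fields
\[
X+b\,\vartheta(X)\partial_y,\qquad\partial_y.
\]
They generate an Anosov action. Its bundles $E_s,E_u$ are the lifts of those of $X$ to the kernel of $\omega=dy-b\vartheta$, and are orientable. The action preserves volume, so it is cone transitive by Poincar\'e recurrence.

The form $\omega$ is closed and invariant. The pullback of the contact form is invariant but not closed. Hence $V=\R\omega$, and
\[
\delta(2\pi t\,\omega)\asymp\operatorname{dist}(t,\Z)+\operatorname{dist}(bt,\Z).
\]
By Lemma \ref{forms}, the action is minimal exactly when $b$ is irrational. Condition (a) holds exactly when $b$ is irrational and not a Liouville number. So for Liouville $b$ the action satisfies all the hypotheses of \cite{H}, but has neither a polynomial resonance-free region nor a polynomial error term as in (d). There is no value of $b$ for which it has a uniform gap.

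\end{document}
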